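\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\lt}{\ell_{T}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Read}{\mathsf{Read}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exple}[equation]{Example}
\newtheorem{question}[equation]{Question}

\title[Simple dual braids and sortable elements]{Simple dual braids and Coxeter sortable elements: a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gobet's formula writes a simple dual braid in an Artin-Tits group of spherical type as a signed lift of any reduced expression of its image in the Coxeter group. The signs are read from the $c$-sortable element attached to the Kreweras complement. We give a short proof of this formula which is the same for all finite Coxeter groups. We show that the product of the simple dual braid with the positive lift of the sortable element is a positive braid, and then that this braid is reduced, by comparing lengths. The lemma on inversion sets which was checked case-by-case in the original proof follows as a corollary.
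\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Artin-Tits group $B(W)$ of a finite Coxeter system $(W,S)$ carries two kinds of Garside structures. In the classical one, the simple elements are the positive lifts $\mathbf{w}$ of the elements $w\in W$. The dual ones go back to Birman, Ko and Lee~\cite{BKL} in type $A$, and to Bessis~\cite{Bessis} and Brady and Watt~\cite{BW} in general. They depend on a standard Coxeter element $c$, and their simple elements $x_c$ are indexed by the noncrossing partitions $x\in\NC(W,c)$.

Digne and Gobet~\cite{DG} conjectured that each $x_c$ is a \emph{Mikado braid}, that is, a quotient of two classical simple elements, and proved it outside type $D$. That type was settled by Baumeister and Gobet~\cite{BG}, and Licata and Queffelec~\cite{LQ} treated the simply laced types by categorical methods. Gobet~\cite{Gobet} then found an explicit formula. Write $x_{N(w)}$ for the lift of a reduced expression of $x$ with signs prescribed by the inversion set of $w$ (Section~\ref{sec:mikado}), and $S_c$ for the inverse of Reading's bijection from $c$-sortable elements to noncrossing partitions.

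\begin{mainthm}[Gobet's formula]
Let $W$ be a finite Coxeter group, $c$ a standard Coxeter element and $x\in\NC(W,c)$. Set $y=x^{-1}c$ and $w=S_c(y)$. Then $$x_c=x_{N(w)}.$$
\end{mainthm}

The proof in~\cite{Gobet} is a Cambrian recurrence, with an induction on rank and length in which $c$ varies. One of its cases rests on a lemma about inversion sets~\cite[Lemma~4.6]{Gobet}. That lemma is obtained from explicit descriptions of $S_c$ in the infinite families and by computer in the exceptional types, and Gobet asks for a uniform proof~\cite[Question~7.1]{Gobet}.

More recently, Defant and Williams~\cite[Theorem~3.6]{DW} proved uniformly that simple dual braids are Mikado braids. They work with the sortable element of the noncrossing partition itself and with its image under the pop-stack operator, whereas Theorem~\ref{thm:main} involves the sortable element of the complement. We are not aware of an earlier uniform proof of Theorem~\ref{thm:main}.

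The proof given here goes as follows. The formula amounts to saying that $x_c\mathbf{w}$ is the positive lift of $xw$. Let $\lt$ denote the reflection length. We show that
\begin{enumerate}
\item the braid $x_c\mathbf{w}$ is a product of $\ell(w)+\lt(x)$ Artin generators, with no inverses;
\item the element $xw$ has length at least $\ell(w)+\lt(x)$.
\end{enumerate}
The word in (1) is then reduced, and we are done. Both points come from one observation on the sorting word of $w$ (Lemma~\ref{lem:rotation}). The group $W$ and the element $c$ stay fixed throughout, and no description of $S_c$ is needed. Besides textbook facts on root systems, we use Carter's Lemma and the two theorems, due to Bessis and to Reading, which are needed to define $x_c$ and $S_c$. No result of~\cite{Gobet} or~\cite{DW} is used. Gobet's lemma comes out at the end, in a stronger form (Corollary~\ref{cor:lemma}).

Several ingredients have precedents. The rotation of factorizations in Lemma~\ref{lem:rotation} is the mechanism behind~\cite[Proposition~3.13]{DG} and behind the theory of skips in~\cite{RS,STW}. Proposition~\ref{prop:positive}, which gives (1), is a statement of the same kind as the theorem of Defant and Williams, and we claim no novelty for it. Proposition~\ref{prop:minimal} is \cite[Lemma~5.11]{Gobet}, for which we give a direct proof. Lemma~\ref{lem:length} combines the minimal coset representatives of Dyer~\cite{Dyer_sub} with a count of reflections along a Bruhat chain, as done for the intervals $[u,uc]$ in~\cite{DSW,BGST}. Our contribution is to see that Proposition~\ref{prop:minimal} already gives (2), and that (1) and (2) can replace both the recurrence and the case-by-case analysis.

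\section{Coxeter groups and noncrossing partitions}

\subsection{Coxeter groups and Artin groups}

We refer to~\cite{Humph,BB} for this subsection. Throughout, $(W,S)$ is a finite Coxeter system of rank $n$, not necessarily irreducible, with length function $\ell$ and set of reflections $T$. It acts on its geometric representation $V$, a Euclidean space of dimension $n$ with inner product $(\cdot,\cdot)$. We write $\Phi^+$ for the set of positive roots and $\alpha_t\in\Phi^+$ for the root of $t\in T$. For $K\subseteq S$, we write $\Phi_K^+$ for the set of positive roots of $W_K=\langle K\rangle$. These are nonnegative combinations of the $\alpha_r$, $r\in K$.

The \defn{inversion set} of $w\in W$ is
$$N(w)=\{t\in T\mid \ell(tw)<\ell(w)\}=\{t\in T\mid w^{-1}\alpha_t\in-\Phi^+\}.$$
If $a_1\cdots a_m$ is a reduced expression of $w$, then $N(w)$ consists of the $m$ reflections $t_j=a_1\cdots a_{j-1}a_ja_{j-1}\cdots a_1$, and $\alpha_{t_j}=a_1\cdots a_{j-1}\alpha_{a_j}$. A \defn{descent} of $w$ is an element $r\in S$ with $\ell(wr)<\ell(w)$, or equivalently $w\alpha_r\in-\Phi^+$. The inversion $wrw^{-1}$ is then called a \defn{cover reflection} of $w$. If $J$ is the set of descents of $w$, then $w$ is the longest element of $wW_J$, and
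\begin{equation}\label{eq:descents}
\ell(wg)=\ell(w)-\ell(g)\qquad\text{for all }g\in W_J.
\end{equation}

The \defn{Artin-Tits group} $B(W)$ has generators $\mathbf{s}$, $s\in S$, subject to the braid relations. The \defn{positive lift} of $w$ is $\mathbf{w}=\mathbf{a}_1\cdots\mathbf{a}_m$, which does not depend on the reduced expression. A bold letter always denotes the positive lift of the element named by that letter. Thus $w=uz$ and $\ell(w)=\ell(u)+\ell(z)$ imply $\mathbf{w}=\mathbf{u}\,\mathbf{z}$.

\subsection{Absolute order}

Let $\lt$ be the length function of $W$ with respect to $T$. The \defn{absolute order} is given by $u\leq_T v$ if $\lt(u)+\lt(u^{-1}v)=\lt(v)$. Let $V^v$ be the fixed space of $v\in W$.

\begin{theorem}[Carter's Lemma~\cite{Carter}; see also~\cite{Bessis,BW}]\label{thm:carter}
Let $v\in W$ and $t\in T$.
\begin{enumerate}
\item A word in $T$ is $T$-reduced if and only if its roots are linearly independent.
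\item We have $\lt(v)=n-\dim V^v$.
\item We have $t\leq_T v$ if and only if $t$ fixes $V^v$ pointwise.
\end{enumerate}
\end{theorem}

We fix a \defn{standard Coxeter element} $c$, that is, a product of the elements of $S$ in some order, and we fix such an order. Then $\ell(c)=\lt(c)=n$ and $V^c=0$. The set of \defn{noncrossing partitions} is $\NC(W,c)=\{x\in W\mid x\leq_T c\}$.

Replacing two consecutive letters $t,q$ of a word by $q,qtq$ does not change its product, so any chosen subword can be brought to the front. Hence a subword of a $T$-reduced expression of a noncrossing partition is again a $T$-reduced expression of a noncrossing partition. In particular, the \defn{Kreweras complement} $x^{-1}c$ of $x\in\NC(W,c)$ lies in $\NC(W,c)$. Moreover, if $t$ occurs before $q$ in a $T$-reduced expression of a noncrossing partition, then
\begin{equation}\label{eq:pair}
tq\leq_T c\qquad\text{and}\qquad q\leq_T tc.
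\end{equation}

The next lemma will provide our lower bound on lengths.

\begin{lem}\label{lem:length}
Let $x,w\in W$. If no reflection $t\leq_T x$ lies in $N(w)$, then $$\ell(xw)\geq\ell(w)+\lt(x).$$
\end{lem}

\begin{proof}
Let $P$ be the group generated by the reflections $t\leq_T x$. It contains $x$. By Theorem~\ref{thm:carter}~(3), it fixes $V^x$ pointwise and hence contains no other reflections. So $\Psi^+=\{\alpha_t\mid t\leq_T x\}$ is a positive system for the finite reflection group $P$, and $w^{-1}\Psi^+\subseteq\Phi^+$ by assumption.

We prove $\ell(gw)\geq\ell(w)+\lt(g)$ for all $g\in P$, by induction on $\ell(gw)$. There is nothing to prove if $g=e$. Otherwise $g^{-1}$ sends some $\alpha_t\in\Psi^+$ into $-\Psi^+$. Then $w^{-1}g^{-1}\alpha_t$ is negative, so $\ell(tgw)<\ell(gw)$, and by induction
\[\ell(gw)\geq\ell(tgw)+1\geq\ell(w)+\lt(tg)+1\geq\ell(w)+\lt(g).\qedhere\]
\end{proof}

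\section{Dual braid monoids}

\begin{definition}[Dual braid monoid]
The \defn{dual braid monoid} $B_c^*$ has one generator $t_c$ for each $t\in T$, and the relations
\begin{equation}\label{eq:dual}
t_c\,q_c=(tqt)_c\,t_c\qquad\text{for }t,q\in T\text{ such that }tq\leq_T c.
\end{equation}
\end{definition}

\begin{theorem}[Bessis~\cite{Bessis}; see also~{\cite[Section~3]{DG}}]\label{thm:bessis}
The monoid $B_c^*$ embeds in $B(W)$ in such a way that $s_c=\mathbf{s}$ for all $s\in S$. For $x\in\NC(W,c)$, the product $x_c=(t_1)_c\cdots(t_k)_c$ is the same for all $T$-reduced expressions $t_1\cdots t_k$ of $x$.
\end{theorem}

The elements $x_c\in B(W)$ are the \defn{simple dual braids}. Let $x\in\NC(W,c)$ and $y=x^{-1}c$. Concatenating $T$-reduced expressions of $x$ and $y$ gives one of $c$. The chosen word for $c$ in $S$ is also $T$-reduced, so
\begin{equation}\label{eq:complement}
x_c\,y_c=\mathbf{c}.
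\end{equation}

\section{Coxeter sortable elements}

\subsection{Sorting words}

For $K\subseteq S$, let $c_K$ be the subword of $c$ formed by the letters in $K$. The \defn{$c$-sorting word} of $w\in W$ is the lexicographically first subword of $ccc\cdots$ which is a reduced expression of $w$. It splits into blocks $c_{K_1}c_{K_2}\cdots$, one for each copy of $c$.

\begin{definition}[Sortable elements]
The element $w$ is \defn{$c$-sortable} if $K_1\supseteq K_2\supseteq\cdots$.
\end{definition}

In the rest of this section, $w$ is $c$-sortable with $c$-sorting word $a_1\cdots a_m$. For $1\leq j\leq m$ we set
$$u_j=a_1\cdots a_{j-1},\qquad z_j=a_j\cdots a_m,\qquad t_j=u_ja_ju_j^{-1}.$$
Let $\Read(w)$ be the product of the cover reflections of $w$, in the order in which they occur in the list $t_1,\dots,t_m$.

\begin{theorem}[Reading~{\cite[Theorem~6.1]{Reading}}]\label{thm:reading}
The map $\Read$ is a bijection from the set of $c$-sortable elements to $\NC(W,c)$, and the word defining $\Read(w)$ is $T$-reduced.
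\end{theorem}

Its inverse is denoted by $S_c$.

Let $d_j$ be the word obtained from $a_j\cdots a_m$ by keeping only the first occurrence of each letter. It begins with $a_j$, and $d_1=c_{K_1}$.

\begin{lem}\label{lem:rotation}
Let $1\leq j\leq m$. Write $d_j=r_1\cdots r_p$ and set $q_i=u_jr_iu_j^{-1}$, so that $q_1=t_j$. Then $q_1\cdots q_p$ is a $T$-reduced expression of a noncrossing partition, and
$$(q_i)_c=\mathbf{u}_j\,\mathbf{r}_i\,\mathbf{u}_j^{-1}\qquad\text{for }1\leq i\leq p.$$
\end{lem}

\begin{proof}
For $j=1$ this holds because $d_1$ is a subword of $c$ and $s_c=\mathbf{s}$ for $s\in S$. Assume that it holds for some $j<m$.

Since the blocks are nested, any letter other than $a_j$ which occurs after position $j$ already occurs before the next occurrence of $a_j$, if there is one. Indeed, it occurs in the block of position $j$ if it follows $a_j$ in $c$, and in the next block if it precedes $a_j$ in $c$. Hence $d_{j+1}$ is either $r_2\cdots r_pr_1$ or $r_2\cdots r_p$.

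As $u_{j+1}=u_jr_1$, we have $u_{j+1}r_iu_{j+1}^{-1}=q_1q_iq_1$. The word of reflections attached to $j+1$ is therefore
$$(q_1q_2q_1)\cdots(q_1q_pq_1)\,q_1,$$
possibly with its last letter removed. The displayed word has the same product and the same length as $q_1\cdots q_p$, which gives the first claim. For $i\geq2$ we have $q_1q_i\leq_T c$ by~\eqref{eq:pair}, so~\eqref{eq:dual} gives
$$(q_1q_iq_1)_c=(q_1)_c\,(q_i)_c\,(q_1)_c^{-1}=\mathbf{u}_j\,\mathbf{r}_1\mathbf{r}_i\mathbf{r}_1^{-1}\,\mathbf{u}_j^{-1}=\mathbf{u}_{j+1}\,\mathbf{r}_i\,\mathbf{u}_{j+1}^{-1}.$$
The same equalities hold trivially for $i=1$.
\end{proof}

\subsection{Two properties of Reading's bijection}

We now set $y=\Read(w)$ and $x=cy^{-1}$. Thus $x,y\in\NC(W,c)$ and $\lt(x)+\lt(y)=n$.

\begin{prop}\label{prop:positive}
Let $v=y^{-1}w$. Then $\ell(v)=\ell(w)-\lt(y)$ and $y_c\,\mathbf{v}=\mathbf{w}$.
\end{prop}

\begin{proof}
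Let $r$ be a descent of $w$, and let $j$ be such that $wrw^{-1}=t_j$. Deleting $a_j$ from $a_1\cdots a_m$ gives a word for $t_jw=wr$, and this word is reduced since $\ell(wr)=m-1$. By Lemma~\ref{lem:rotation},
$$(t_j)_c^{-1}\,\mathbf{w}=\mathbf{u}_j\,\mathbf{a}_j^{-1}\,\mathbf{u}_j^{-1}\,\mathbf{w}=\mathbf{a}_1\cdots\mathbf{a}_{j-1}\mathbf{a}_{j+1}\cdots\mathbf{a}_m=\mathbf{w}\,\mathbf{r}^{-1}.$$
That is, $(wrw^{-1})_c=\mathbf{w}\,\mathbf{r}\,\mathbf{w}^{-1}$.

Multiplying over all cover reflections in Reading's order, we get $y=wgw^{-1}$ and $y_c=\mathbf{w}\,\mathbf{g}\,\mathbf{w}^{-1}$, where $g$ is the product of the descents of $w$ in some order and $\ell(g)=\lt(y)$. Now $v=wg^{-1}$ has length $\ell(w)-\ell(g)$ by~\eqref{eq:descents}. Hence $\mathbf{v}=\mathbf{w}\,\mathbf{g}^{-1}=y_c^{-1}\,\mathbf{w}$.
\end{proof}

\begin{prop}\label{prop:minimal}
No reflection $t\leq_T x$ lies in $N(w)$.
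\end{prop}

\begin{proof}
Suppose that $t=t_j$ satisfies $t\leq_T x$. Keep the notation of Lemma~\ref{lem:rotation}, and write $u=u_j$, $z=z_j$ and $K=\{r_1,\dots,r_p\}$. Thus $w=uz$, $z\in W_K$ and $\alpha_t=u\alpha_{r_1}$.

Since $\lt(tc)=n-1$, the element $tc$ fixes a nonzero vector $\lambda$. This vector is not fixed by $t$, because $V^c=0$. Up to changing its sign, we have $(\lambda,\alpha_t)>0$. By Theorem~\ref{thm:carter}~(3), $\lambda$ is orthogonal to the root of every reflection $q\leq_T tc$. By~\eqref{eq:pair}, this applies to two families of reflections.
\begin{itemize}
\item It applies to $q_2,\dots,q_p$, by Lemma~\ref{lem:rotation}. So $(\lambda,u\alpha_{r_i})=0$ for $i\geq2$, and therefore $(\lambda,u\beta)\geq0$ for all $\beta\in\Phi_K^+$.
\item It applies to the cover reflections of $w$, because $c=xy$ has a $T$-reduced expression which begins with $t$ and ends with these reflections. So $(\lambda,w\alpha_r)=0$ for every descent $r$ of $w$.
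\end{itemize}

Let $r\in K$. If $z\alpha_r$ is positive, then $(\lambda,w\alpha_r)=(\lambda,uz\alpha_r)\geq0$ by the first point. If it is negative, then $r$ is a descent of $z$, hence of $w$, and $(\lambda,w\alpha_r)=0$ by the second point. It follows that $(\lambda,w\beta)\geq0$ for all $\beta\in\Phi_K^+$.

But $z$ has a reduced expression beginning with $r_1$, so $\beta=-z^{-1}\alpha_{r_1}$ lies in $\Phi_K^+$. For this root $(\lambda,w\beta)=-(\lambda,\alpha_t)<0$, a contradiction.
\end{proof}

\section{Mikado braids and Gobet's formula}\label{sec:mikado}

\subsection{Mikado braids}

\begin{definition}[Mikado braids]
Let $x,w\in W$ and let $s_1\cdots s_k$ be a reduced expression of $x$. Set $\varepsilon_i=-1$ if the reflection $s_k\cdots s_{i+1}s_is_{i+1}\cdots s_k$ belongs to $N(w)$, and $\varepsilon_i=1$ if it does not. The braid
$$x_{N(w)}=\mathbf{s}_1^{\varepsilon_1}\cdots\mathbf{s}_k^{\varepsilon_k}$$
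is called a \defn{Mikado braid}.
\end{definition}

The following identity is due to Dyer (see~\cite[Lemma~3.3]{Twisted}). It shows in particular that $x_{N(w)}$ does not depend on the reduced expression. We include the proof.

\begin{lem}\label{lem:mikado}
Let $x,w\in W$ and $h=xw$. Then $x_{N(w)}\,\mathbf{w}=\mathbf{h}$.
\end{lem}

\begin{proof}
Set $h_i=s_i\cdots s_kw$, so that $h_1=h$ and $h_{k+1}=w$. The positive root of $s_k\cdots s_i\cdots s_k$ is $s_k\cdots s_{i+1}\alpha_{s_i}$, and $w^{-1}$ maps it to $h_{i+1}^{-1}\alpha_{s_i}$. So $\varepsilon_i=-1$ exactly when $\ell(s_ih_{i+1})<\ell(h_{i+1})$. For either sign we get $\mathbf{s}_i^{\varepsilon_i}\,\mathbf{h}_{i+1}=\mathbf{h}_i$, and the lemma follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $W$ be a finite Coxeter group, $c$ a standard Coxeter element and $x\in\NC(W,c)$. Set $y=x^{-1}c$ and $w=S_c(y)$. Then $x_c=x_{N(w)}$.
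\end{theorem}

\begin{proof}
Let $v=y^{-1}w$ and $h=xw=cv$. By Proposition~\ref{prop:positive} and~\eqref{eq:complement},
$$x_c\,\mathbf{w}=x_c\,y_c\,\mathbf{v}=\mathbf{c}\,\mathbf{v}.$$
By Proposition~\ref{prop:minimal}, Lemma~\ref{lem:length} applies to $x$ and $w$. Using Proposition~\ref{prop:positive} again, we obtain
\begin{equation}\label{eq:additive}
\ell(h)\geq\ell(w)+\lt(x)=\ell(v)+\lt(y)+\lt(x)=\ell(v)+\ell(c).
\end{equation}
As $h=cv$, this is an equality, and so $\mathbf{c}\,\mathbf{v}=\mathbf{h}$. Hence $x_c\,\mathbf{w}=\mathbf{h}=x_{N(w)}\,\mathbf{w}$ by Lemma~\ref{lem:mikado}.
\end{proof}

\begin{exple}
In type $A_3$, take $c=s_1s_2s_3$ and $x=(1,4)(2,3)$, where $s_i=(i,i+1)$. Then $y=(1,3)$, $w=s_1s_2$ and $v=s_1$. The word $cv=s_1s_2s_3s_1$ is reduced, of length $\ell(w)+\lt(x)=4$, and
$$x_c=\mathbf{c}\,\mathbf{v}\,\mathbf{w}^{-1}=\mathbf{s}_1\mathbf{s}_2\mathbf{s}_3\,\mathbf{s}_1\,\mathbf{s}_2^{-1}\mathbf{s}_1^{-1}=\mathbf{s}_1\mathbf{s}_2\mathbf{s}_3\mathbf{s}_2^{-1}\mathbf{s}_1^{-1}\mathbf{s}_2.$$
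The last word lifts a reduced expression of $x$. Its two negative letters correspond to the elements $(1,2)$ and $(1,3)$ of $N(w)$.
\end{exple}

\subsection{Inversion sets}

When $t$ is a simple reflection which is initial in $c$, the next statement is~\cite[Lemma~4.6]{Gobet}. Its proof answers~\cite[Question~7.1]{Gobet}.

\begin{cor}\label{cor:lemma}
In the notation of Theorem~\ref{thm:main}, let $t\in N(c)$. Then $x^{-1}tx\in N(y)$ if and only if $x^{-1}tx\in N(w)$.
\end{cor}

\begin{proof}
Equality in~\eqref{eq:additive} gives $N(c)\subseteq N(xw)$. So $t$ lies in both $N(xy)$ and $N(xw)$. For any $g\in W$, the set $N(xg)$ is the symmetric difference of $N(x)$ and $xN(g)x^{-1}$. Hence each of the two conditions is equivalent to $t\notin N(x)$.
\end{proof}

\section{Questions}

The proof above says nothing about infinite Coxeter groups, which are the subject of~\cite[Question~7.3]{Gobet}. Sortable elements are still defined there~\cite{RS}, but they no longer account for all noncrossing partitions. A generalization of sortable elements and of Reading's bijection in affine type $A$ is studied in~\cite{AY}.

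\begin{question}
Do Propositions~\ref{prop:positive} and~\ref{prop:minimal} have analogues for these generalized sortable elements, leading to a formula for the simple dual braids of type $\widetilde{A}_n$?
\end{question}

\end{document}
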